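\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\id}{\mathrm{id}}
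\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Mon}{Mon}

\begin{document}

\title[Cohomologically trivial automorphisms for $\chi(S)=0$]{The classification of cohomologically trivial automorphisms of properly elliptic surfaces with $\chi(S)=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the group $\Aut_\ZZ(S)$ of cohomologically trivial automorphisms of every minimal compact complex surface $S$ with $\kappa(S)=1$ and $\chi(\sO_S)=0$, without assuming that $S$ is algebraic or K\"ahler.

If $\Aut_\ZZ(S)$ is finite, its order is at most $3$. Thus the group $(\ZZ/2)^2$, left open by Catanese, Frapporti, Glei\ss ner, Liu and Sch\"utt, does not occur. Outside three explicit families the group is generated by a translation along the fibres, for which we give a closed formula.

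If $\Aut_\ZZ(S)$ is infinite, it is connected, except for one explicit series of algebraic surfaces, for which it has two components.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The automorphism group of a compact complex manifold $X$ contains the normal subgroups
\[
\Aut^0(X)\subset \Aut_\ZZ(X)\subset \Aut_\QQ(X).
\]
The first is the identity component. The other two are the kernels of the actions on $H^*(X,\ZZ)$ and on $H^*(X,\QQ)$, and their elements are called {\bf cohomologically trivial}, respectively {\bf numerically trivial}. For $X$ K\"ahler, $\Aut_\QQ(X)/\Aut^0(X)$ is finite by the work of Fujiki \cite{Fu78} and Lieberman \cite{Li78}. The difference between $\Aut_\ZZ$ and $\Aut_\QQ$ is caused by torsion, and for surfaces it was first analysed by Mukai and Namikawa \cite{MN84}, in the Enriques case.

For minimal surfaces $S$ of Kodaira dimension $1$ (properly elliptic surfaces) the subject goes back to Peters \cite{Pe80}, and it was recently taken up again in a series of three papers. In the first one Catanese, Frapporti, Glei\ss ner, Liu and Sch\"utt \cite[Theorem 1.2]{CFGLS} treat the algebraic surfaces with $\chi(S):=\chi(\sO_S)=0$. Their result is that $\Aut_\ZZ(S)$ has at most two components if it is infinite, and is otherwise trivial or one of
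\[
\ZZ/2,\quad \ZZ/3,\quad (\ZZ/2)^2 .
\]
They realize the first two groups and leave the third one open. Catanese, Liu and Sch\"utt \cite{CLS} deal with $\chi(S)>0$, and obtain the bound $3$ for isotrivial fibrations.\footnote{A parenthetical remark in the introduction of \cite{CLS} extends this bound to $\chi(S)=0$, with a reference to \cite{CFGLS}. That paper, however, does not exclude $(\ZZ/2)^2$: over a base of genus at least $2$ it tests finitely many monodromies.} Catanese and Sch\"utt \cite{CS} study non-algebraic surfaces, mainly with regard to $\Aut_\QQ(S)$. They show that $|\Aut_\ZZ(S)/\Aut^0(S)|\le 2$ for the non-algebraic K\"ahler ones with $\chi(S)=0$ and elliptic base, and they leave aside the properly elliptic surfaces with odd first Betti number.

Here we determine $\Aut_\ZZ(S)$ for each properly elliptic surface with $\chi(S)=0$. The answer is expressed through the following well known description, whose proof we recall in Section \ref{s:prel}.

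\begin{lemma}\label{structure}
Let $S$ be a minimal compact complex surface with $\kappa(S)=1$ and $\chi(S)=0$, and let $f\colon S\to B$ be its pluricanonical fibration.
\begin{enumerate}[leftmargin=*]
\item The smooth fibres are isomorphic to a fixed elliptic curve $E=\CC/\Lam$. The monodromy acts on $\Lam=H_1(E,\ZZ)$ through a surjection $\rho\colon \pi_1(B)\to\mu_r$ onto the group of $r$-th roots of unity, where $r\in\{1,2,3,4,6\}$.
\item The other fibres are multiple fibres $f^*p_i=m_iF_i$, $1\le i\le k$, where $F_i\cong E/\langle t_i\rangle$ for a point $t_i\in E$ of order $m_i$, the {\bf local monodromy} at $p_i$.
\end{enumerate}
\end{lemma}

We let $h$ be the genus of $B$, and $N$ the least common multiple of the $m_i$ (so $N=1$ if $k=0$). We put $\e:=\exp(2\pi\sqrt{-1}/r)$, and $E^\la:=\Ker(\la-1)\subset E$ for $\la\in\Aut(E,0)$. The group of coinvariants $\Lam_\rho:=\Lam/(1-\e)\Lam$ is
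\begin{equation}\label{coinv}
\ZZ^2,\quad (\ZZ/2)^2,\quad \ZZ/3,\quad \ZZ/2,\quad 0\qquad\text{for } r=1,2,3,4,6 .
\end{equation}
The inclusion of a fibre defines our basic invariant
\[
K(S):=\Ker\bigl(\Lam_\rho\to H_1(S,\ZZ)\bigr).
\]
This is a \emph{cyclic} group, and a generator is written down in \eqref{theta}.

\begin{theorem}\label{main}
Let $S$ be a minimal compact complex surface with $\kappa(S)=1$ and $\chi(S)=0$.
\begin{enumerate}
\item[(I)] If $r=1$, then $\Aut^0(S)\cong E$. We have $\Aut_\ZZ(S)=\Aut^0(S)$ unless both of the following hold:
\begin{enumerate}
\item[(I-a)] $b_1(S)$ is even, $B=\PP^1$, and the multiplicities are $(2,2,m,m)$ with $m$ odd;
\item[(I-b)] $(p_1,p_2,p_3,p_4)=(1,-1,0,\infty)$ in a suitable coordinate.
\end{enumerate}
If they hold, then $S$ is algebraic and $|\Aut_\ZZ(S)/\Aut^0(S)|=2$.

\item[(II)] If $r>1$, then $\Aut^0(S)$ is trivial. The group $\Aut_\ZZ(S)$ consists of translations along the fibres, and
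\[
\Aut_\ZZ(S)\cong K(S),
\]
unless $h=1$ and one of the following holds:
\begin{enumerate}
\item[(II-a)] $r=4$, $k$ is even, and each $t_i$ is the nonzero point of $E^\e$;
\item[(II-b)] $r=6$ and each $t_i$ has order $2$;
\item[(II-c)] $r=6$ and each $t_i$ lies in $E^{\e^2}\cong\ZZ/3$.
\end{enumerate}
In these three cases $K(S)=0$, while $\Aut_\ZZ(S)$ is respectively $\ZZ/2$, $\ZZ/2$, $\ZZ/3$. It preserves each fibre, and acts on the smooth ones with fixed points.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{bound}
For $S$ as in Theorem \ref{main} the following hold.
\begin{enumerate}[leftmargin=*]
\item $|\Aut_\ZZ(S)/\Aut^0(S)|\le 3$. In particular $\Aut_\ZZ(S)$ is never $(\ZZ/2)^2$. The bound is attained by algebraic surfaces with any given $p_g\geq 0$.
\item If $b_1(S)$ is odd, or more generally if $S$ is non-algebraic and $\Aut^0(S)$ is nontrivial, then $\Aut_\ZZ(S)=\Aut^0(S)$.
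\item A numerically trivial automorphism of $S$ is cohomologically trivial if and only if it acts trivially on $H_1(S,\ZZ)$.
\end{enumerate}
\end{corollary}

In the algebraic case $S=(C\times E)/G$, where $C$ has genus at least $2$, and the finite group $G$ acts faithfully on both curves and freely on the product \cite[Lemma 1.1]{CFGLS}. Part (II) can then be read off from the monodromy $\Mon$ of the covering $C\to C/G=B$. One can choose the standard generators $\al_j,\be_j,\ga_i$ of the orbifold fundamental group so that $\Mon(\al_1)$ has linear part $\e$ and all the other generators map to translations of $E$.

\begin{corollary}\label{recipe}
Let $S=(C\times E)/G$ with $r>1$, choose generators as above, and let $\Mon(\be_1)$ be the translation by $b\in E$. Outside the cases {\rm (II-a), (II-b), (II-c)}, the group $\Aut_\ZZ(S)$ is generated by the automorphism induced by
\[
(x,z)\longmapsto (x,\,z+Nb).
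\]
\end{corollary}

Some of the automorphisms in Theorem \ref{main} were found in \cite{CFGLS}: the one in (I), the one in (II-a) for $k=2$, and translations of orders $2$ and $3$ on certain fibre bundles with $h=2$. On the other hand the theorem amends that paper in three places. Condition (I-b) has to be added to its description of the exceptional surfaces in case (I). The families (II-b) and (II-c) show that $\Aut_\ZZ(S)$ can be nontrivial for $r=6$, contrary to \cite[Theorem 5.1(2)]{CFGLS}. Finally, four entries of its computer lists change, see Appendix \ref{app}. For this reason our proofs do not rely on the classification results of \cite{CFGLS}. They need no machine computation.

The reason why $(\ZZ/2)^2$ is missing is best seen on a fibre bundle with $r=2$. Each of the four points $c\in\frac12\Lam/\Lam$ defines a translation along the fibres. On $H_1(S,\ZZ)$ this translation adds the class of $2c\in\Lam/2\Lam$ to a loop with monodromy $-1$. But $\pi_1(B)$ has a single defining relation, so at most one nonzero element of $\Lam/2\Lam$ dies in $H_1(S,\ZZ)$.

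The harder point is the converse, since an automorphism may be trivial on the torsion subgroup of $H_2(S,\ZZ)$ and on the quotient by it without being trivial on $H_2(S,\ZZ)$. Instead of looking for generators of this group, we deform the translation to a twist supported near a $3$-torus, and compute the variation of the twist (Proposition \ref{H2}).

Part (I) is proved in Section \ref{s:aut}, and part (II) in Section \ref{s:II}. Section \ref{s:ex} contains examples, and the extension to non-minimal surfaces.

\section{Preliminaries}\label{s:prel}

Throughout, $S$ is as in Lemma \ref{structure}, and homology has integral coefficients unless otherwise stated.

\subsection{Uniformization}

\begin{proof}[Proof of Lemma \ref{structure}]
For the general facts on elliptic fibrations we refer to \cite[Chapter V]{BHPV}. Since $K_S^2=0$, Noether's formula gives $e(S)=0$, so every fibre has smooth reduction. By the canonical bundle formula, $\kappa(S)=1$ means that
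\begin{equation}\label{hyp}
2h-2+\sum_{i=1}^k\Bigl(1-\frac1{m_i}\Bigr)>0 .
\end{equation}
Hence $B=\HH/\Pi$, where $\HH$ is the upper half plane and $\Pi$ is the Fuchsian group
\[
\Pi=\Bigl\langle \al_1,\be_1,\dots,\al_h,\be_h,\ga_1,\dots,\ga_k \Bigm| \prod_j[\al_j,\be_j]\,\ga_1\cdots\ga_k=1,\ \ga_i^{m_i}=1\Bigr\rangle .
\]
Here $[\al,\be]=\al\be\al^{-1}\be^{-1}$, and $\ga_i$ is the rotation by $2\pi/m_i$ about a point $u_i\in\HH$ lying over $p_i$.

The normalization of $S\times_B\HH$ is an unramified Galois covering of $S$ with group $\Pi$, and is a smooth family of genus one curves over $\HH$. Its $j$-invariant descends to a holomorphic function on $B$, so it is constant and the family is a holomorphic fibre bundle. As $\HH$ is contractible and Stein, the bundle is a product $\HH\times E$.

The linear part of the action of $\Pi$ on the fibres is a character $\rho\colon\Pi\to\Aut(E,0)$. The group $\langle\ga_i\rangle$ acts freely on $\{u_i\}\times E$, so $\ga_i$ acts there as the translation by a point $t_i$ of order $m_i$. In particular $\rho(\ga_i)=1$, and $\rho$ factors through $\pi_1(B)$.
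\end{proof}

Another choice of $u_i$ multiplies $t_i$ by a power of $\e$, which does not affect the conditions in Theorem \ref{main}.

If $r>1$, then $h\ge1$. The group $\mathrm{Sp}(2h,\ZZ)$ is transitive on the surjections $H_1(B)\to\mu_r$, and its elements are induced by diffeomorphisms of $B$ fixing the $p_i$. So we may and shall choose the generators such that
\begin{equation}\label{normal}
\rho(\al_1)=\e,\qquad \rho=1\ \text{ on all the other generators.}
\end{equation}

\subsection{The first homology group}

We have $S=(\HH\times\CC)/\Ga$, with an exact sequence
\[
1\to\Lam\to\Ga=\pi_1(S)\to\Pi\to1 .
\]
An element $g\in\Ga$ acts by
\begin{equation}\label{action}
g(u,z)=\bigl(gu,\ \rho(g)z+\phi_g(u)\bigr),
\end{equation}
with $\phi_g$ holomorphic, and $\phi_v=v$ for $v\in\Lam$. Choose lifts $\tilde\al_j,\tilde\be_j,\tilde\ga_i\in\Ga$ of the generators of $\Pi$, and define $w,v_i\in\Lam$ by
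\begin{equation}\label{relations}
\prod_j[\tilde\al_j,\tilde\be_j]\,\tilde\ga_1\cdots\tilde\ga_k=w,\qquad \tilde\ga_i^{\,m_i}=v_i .
\end{equation}
The group $\Ga$ is generated by $\Lam$ and these lifts, subject to \eqref{relations} and to $gvg^{-1}=\rho(g)v$ for $v\in\Lam$. We put $x_i:=v_i/m_i=\phi_{\tilde\ga_i}(u_i)$, so that $t_i$ is the class of $x_i$ in $E$, and
\begin{equation}\label{theta}
\theta:=N\Bigl(\sum_i x_i-w\Bigr)=\sum_i\frac N{m_i}v_i-Nw\ \in\Lam .
\end{equation}

Presentations like the following one appear in \cite[p.~200]{FM94} and \cite[Section 3]{CFGLS}; see also \cite{Se91}.

\begin{lemma}\label{H1}
We have
\begin{equation}\label{presentation}
H_1(S)\cong\ZZ^{2h}\oplus\Bigl(\Lam_\rho\oplus\bigoplus_i\ZZ\tilde\ga_i\Bigr)\Big/\Bigl\langle\, \sum_i\tilde\ga_i-w,\ \ m_i\tilde\ga_i-v_i\ (1\le i\le k)\Bigr\rangle ,
\end{equation}
and $K(S)$ is generated by the class of $\theta$.

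If $r>1$, then $b_1(S)=2h$ and $|K(S)|\le3$. If $r=1$, then $b_1(S)=2h+2$ for $\theta=0$, and $b_1(S)=2h+1$ for $\theta\neq0$.
\end{lemma}

\begin{proof}
We obtain \eqref{presentation} by abelianizing the presentation of $\Ga$. A general relation has the form
\begin{equation}\label{genrel}
n\Bigl(\sum_i\tilde\ga_i-w\Bigr)-\sum_in_i(m_i\tilde\ga_i-v_i),\qquad n,n_i\in\ZZ .
\end{equation}
It lies in $\Lam_\rho$ if and only if $n=n_im_i$ for all $i$. This means that $n=qN$ and $n_i=qN/m_i$ for an integer $q$, and then \eqref{genrel} equals $q\theta$. The last assertions follow from \eqref{coinv}, since the cokernel $\Pi^{ab}$ of $\Lam_\rho\to H_1(S)$ has rank $2h$.
\end{proof}

\subsection{Surfaces isogenous to a product}

Suppose that all the $\phi_g$ are constants lying in $\Lam\otimes\QQ$. Then $\Pi$ acts on $E$ through a finite group $G$. The kernel of $\Pi\to G$ is torsion free, because $t_i$ has order $m_i$. If $C$ denotes the quotient of $\HH$ by this kernel, then $S=(C\times E)/G$, and $S$ is algebraic. We need to know that this is automatic in two cases.

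\begin{lemma}\label{linear}
Assume that either $h=0$ and $\theta=0$, or $h=1$ and $r>1$. After a change of coordinates $(u,z)\mapsto(u,z-\phi(u))$, all the $\phi_g$ are constant, with $\phi_{\tilde\ga_i}=x_i$ and, in the second case,
\[
\phi_{\tilde\al_1}=0,\qquad \phi_{\tilde\be_1}=\frac{\sum_ix_i-w}{1-\e}.
\]
In particular $S=(C\times E)/G$ is algebraic.
\end{lemma}

\begin{proof}
The affine maps of $\CC$ with the stated translation parts and with linear parts given by $\rho$, together with the translations by $\Lam$, satisfy the defining relations of $\Ga$. So they define an action $z\mapsto\rho(g)z+x(g)$ of $\Ga$ on $\CC$.

The differences $d_g:=\phi_g-x(g)$ satisfy $d_{gg'}(u)=\rho(g)d_{g'}(u)+d_g(g'u)$ and vanish for $g\in\Lam$. Hence they form a cocycle of $\Pi$ with values in $\sO(\HH)$ twisted by $\rho$. As $\HH$ is Stein and the stabilizers are finite, the corresponding cohomology group is $H^1(B,L)$, where $L$ is the flat line bundle defined by $\rho$. In the first case $L=\sO_{\PP^1}$, and in the second case $L$ is a nontrivial torsion line bundle on an elliptic curve. Thus $H^1(B,L)=0$, and $d_g(u)=\phi(gu)-\rho(g)\phi(u)$ for some holomorphic $\phi$. In the coordinate $z'=z-\phi(u)$ the action is $z'\mapsto \rho(g)z'+x(g)$.
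\end{proof}

\subsection{Further notation}

We set
\[
\sA(S):=\{\psi\in\Aut_\QQ(S)\mid \psi\text{ acts trivially on }H_1(S)\}.
\]
There are isomorphisms
\begin{gather*}
H^1(S)\cong\Hom(H_1(S),\ZZ),\qquad H^2(S)\cong H_2(S),\qquad H^3(S)\cong H_1(S),\\
\Tors H^2(S)\cong\Ext(H_1(S),\ZZ),
\end{gather*}
all compatible with automorphisms. Therefore $\Aut_\ZZ(S)$ is the subgroup of $\sA(S)$ acting trivially on $H_2(S)$, and $\sA(S)$ acts trivially on $\Tors H^2(S)$. We shall determine $\sA(S)$, and then prove that it equals $\Aut_\ZZ(S)$.

\section{Automorphisms and their action on the first homology}\label{s:aut}

\subsection{Lifts to the universal covering}

As in \cite[Section 3]{CFGLS}, we calculate on $\HH\times\CC$. An automorphism $\psi$ of $S$ induces an automorphism $\s$ of $B$ which respects the multiplicities, and so lifts to an automorphism $\tilde\s$ of $\HH$. Hence $\psi$ lifts to the normalized fibre product $\HH\times E$, and its lifts to the universal covering have the form
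\[
\tilde\psi(u,z)=\bigl(\tilde\s u,\ \la z+\phi(u)\bigr),\qquad \la\in\Aut(E,0).
\]
The action of $\psi$ on $H_1(S)=\Ga^{ab}$ is induced by conjugation by $\tilde\psi$, which is multiplication by $\la$ on $\Lam$.

If $\s=\id$, we always choose $\tilde\s=\id$. Then $\tilde\psi$ is unique up to $\Lam$, so the {\bf linear part} $\la$ of $\psi$ is well defined and multiplicative. From \eqref{action} we get $\tilde\psi g\tilde\psi^{-1}=\de(g)\cdot g$, where $\de(g)$ is the translation by
\begin{equation}\label{delta}
\de(g)=(\la-1)\phi_g(u)+\phi(gu)-\rho(g)\phi(u).
\end{equation}
This gives the following criterion.

\begin{lemma}\label{criterion}
The map $(u,z)\mapsto(u,\la z+\phi(u))$, with $\la\in\Aut(E,0)$, descends to an automorphism $\psi$ of $S$ if and only if $\de(g)$ is a constant in $\Lam$ for all $g\in\Ga$. In this case $\psi$ acts trivially on $H_1(S)$ if and only if the class of each $\de(g)$ in $\Lam_\rho$ lies in $K(S)$. It suffices to check both conditions for $g\in\Lam$ and for the $\tilde\al_j,\tilde\be_j,\tilde\ga_i$. \qed
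\end{lemma}

\subsection{The action on the base}

The congruences in the next proof reprove, in our setting, Principle 3 of \cite{CL21}.

\begin{lemma}\label{base}
Assume that $\psi$ acts trivially on $H_1(S)$ and that $\s\neq\id$. Then $h=0$ and $k=4$. After renumbering, $m_1=m_2=2$, the integers $m_3,m_4$ are odd, and $\s$ is an involution which exchanges $p_1,p_2$ and fixes $p_3,p_4$.
\end{lemma}

\begin{proof}
The automorphism $\s$ acts trivially on the quotient
\[
\Pi^{ab}=H_1(B\setminus\{p_1,\dots,p_k\})/\langle m_1\ga_1,\dots,m_k\ga_k\rangle
\]
of $H_1(S)$, hence on $H_1(B)$. So either $h=1$ and $\s$ is a translation, or $h=0$. By \eqref{hyp} we have $k\ge1$ in the first case and $k\ge3$ in the second. In both cases $\s$ moves one of the $p_i$, say $\s(p_1)=p_2$.

Then $m_1=m_2$, and $\ga_1=\ga_2$ in $\Pi^{ab}$. Hence there is an integer $n$ with
\begin{equation}\label{congr}
n\equiv1 \bmod m_1,\qquad n\equiv-1\bmod m_2,\qquad n\equiv0\bmod m_i\quad(i\ge3).
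\end{equation}
It follows that $m_1=m_2=2$, that $n$ is odd, and that $m_i$ is odd for $i\geq3$. The argument applies to every $p_i$ moved by $\s$. So $\s$ exchanges $p_1,p_2$ and fixes the other $p_i$.

Suppose that $h=1$. Then $k=2$, since $\s$ has no fixed point. Take a double covering of $B$ branched at $p_1,p_2$, and let $M$ be the associated line bundle, with $M^{\otimes2}\cong\sO_B(p_1+p_2)$. The covering is defined by a character of $\Pi^{ab}$, so it is isomorphic to its pull back by $\s$. Thus $\s^*M\cong M$. But $M$ has degree $1$, so $M\cong\sO_B(p)$ for a unique point $p$, which must be fixed by $\s$. This is a contradiction.

Hence $h=0$. A projectivity exchanging two points is an involution, and has two fixed points. So $k\le4$, and $k=3$ is excluded by \eqref{hyp}.
\end{proof}

\subsection{The case of trivial monodromy}

If $r=1$, the translations $(u,z)\mapsto(u,z+c)$ define a faithful action of $E$ on $S$. In the algebraic case these are the pseudo-elliptic surfaces.

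\begin{theorem}\label{caseI}
Assume that $r=1$. Then $\Aut^0(S)=E$ is the kernel of $\sA(S)\to\Aut(B)$, and $\sA(S)=\Aut_\ZZ(S)$. The index of $E$ in this group is $2$ if {\rm (I-a)} and {\rm (I-b)} hold, and in this case $S$ is algebraic. Otherwise the index is $1$.
\end{theorem}

\begin{proof}
Let $\psi\in\sA(S)$. Then $(\la-1)\Lam\subset K(S)=\ZZ\theta$, which forces $\la=1$.

\smallskip
{\bf Step 1: $\s=\id$.} By Lemma \ref{criterion}, $\phi(gu)-\phi(u)\in\ZZ\theta$ for all $g$. Choose $a\in\CC^*$ such that $a\theta$ is real. The imaginary part of $a\phi$ is a $\Pi$-invariant harmonic function, hence is constant by the maximum principle. So $\phi$ is constant and $\psi\in E$. By Lemma \ref{base} the index of $E$ in $\sA(S)$ is at most $2$, and therefore $\Aut^0(S)=E$.

\smallskip
{\bf Step 2: $\s\ne\id$.} We are in the situation of Lemma \ref{base}, so (I-b) holds. Choose $\tilde\psi$ with $\tilde\s u_1=u_2$. Then $\tilde\psi\tilde\ga_1\tilde\psi^{-1}$ is a lift of $\ga_2$, and we take it as $\tilde\ga_2$. Since $\la=1$, we have $x_1=x_2$.

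As $\psi$ is trivial on $H_1(S)$, the element $\tilde\ga_1-\tilde\ga_2$ of $\Lam\oplus\bigoplus_i\ZZ\tilde\ga_i$ has the form \eqref{genrel}. The coefficient of $\tilde\ga_1$ shows that $n$ is odd. Apply the homomorphism to $\CC$ which is the identity on $\Lam$ and sends $\tilde\ga_i$ to $x_i$. We get
\[
0=x_1-x_2=n\theta/N .
\]
So $\theta=0$, that is, $b_1(S)$ is even. Moreover $\sum t_i=0$ and $t_1+t_2=2t_1=0$. Hence $t_3=-t_4$ and $m_3=m_4$, which proves (I-a).

\smallskip
{\bf Step 3: existence.} Assume (I-a) and (I-b). We follow the construction in \cite[Theorem 3.6]{CFGLS}. Since $\theta=0$ we have $\sum t_i=0$, and since $m$ is odd this gives $t_1=t_2$ and $t_3=-t_4$. By Lemma \ref{linear}, $S=(C\times E)/G$, where $G=\langle t_1,t_3\rangle$ is a group of translations of order $2m$.

The involution of $\PP^1$ which exchanges $p_1,p_2$ and fixes $p_3,p_4$ preserves the monodromy $\ga_i\mapsto t_i$. So it lifts to an automorphism $\s_C$ of $C$ commuting with $G$. Let $\psi$ be induced by $\s_C\times\id_E$. As $H^1(C,\QQ)^G=0$, the K\"unneth formula shows that $\psi$ is numerically trivial.

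The homomorphism $H_1(S)\to\CC$, $g\mapsto\phi_g$, is the identity on $\Lam$, and modulo $\Lam$ it induces the surjection $\Pi^{ab}\to G$. This is bijective, because $|\Pi^{ab}|=4m^2/2m=2m$. Hence $H_1(S)$ embeds in $\CC$, the cohomology of $S$ has no torsion, and $\psi\in\Aut_\ZZ(S)\setminus E$.
\end{proof}

\section{Surfaces with nontrivial monodromy}\label{s:II}

In this section $r>1$, hence $h\ge1$. By Lemma \ref{base} the group $\sA(S)$ acts trivially on $B$, and we have the linear part $\la\colon\sA(S)\to\CC^*$. We study first its kernel and then its image.

\subsection{Translations: the first homology}

For $c\in(1-\e)^{-1}\Lam$ the map $(u,z)\mapsto(u,z+c)$ descends to an automorphism $\tau_c$ of $S$, by Lemma \ref{criterion}. This defines a faithful action of $E^\e=(1-\e)^{-1}\Lam/\Lam$. Multiplication by $1-\e$ identifies $E^\e$ with $\Lam_\rho$.

\begin{lemma}\label{translations}
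The group $\Aut^0(S)$ is trivial, and the kernel of $\la\colon \sA(S)\to\CC^*$ is contained in
\[
T(S):=\{\tau_c\mid\text{the class of $(1-\e)c$ lies in }K(S)\}\cong K(S).
\]
The group $T(S)$ acts trivially on $H_1(S)$.
\end{lemma}

\begin{proof}
Since $\Aut^0(S)$ acts trivially on $B$, a holomorphic vector field on $S$ lifts to $\xi(u)\,\partial/\partial z$, where $\xi(gu)=\rho(g)\xi(u)$. Then $\xi^r$ descends to $B$, so $\xi$ is constant, and $\xi=0$ because $\rho\ne1$.

The Betti number $b_1(S)=2h$ is even, so the elliptic surface $S$ is K\"ahler \cite{Mi74}. By \cite{Fu78,Li78} the group $\Aut_\QQ(S)$ is therefore finite. Let $\psi\in\sA(S)$ have linear part $1$ and order $n$. Then $\tilde\psi^n(u,z)=(u,z+n\phi(u))$ belongs to $\Lam$. So $\phi$ is a constant $c$, and \eqref{delta} reads $\de(g)=(1-\rho(g))c$. The remaining assertions now follow from Lemma \ref{criterion} and \eqref{normal}.
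\end{proof}

\subsection{Translations: the second homology}

If $E$ acts on a space $X$, the action map $X\times E\to X$ induces a bilinear product
\[
H_1(X)\times\Lam\to H_2(X),\qquad (\xi,v)\mapsto\xi*v ,
\]
which is compatible with equivariant maps. For $X=E$ we have $y*v=(y\wedge v)[E]$, where $y\wedge v\in\ZZ$ is the determinant with respect to an oriented basis of $\Lam$.

The twist occurring in the next proof is the usual four-dimensional analogue of a Dehn twist, and \eqref{variation} is the corresponding Picard--Lefschetz formula.

\begin{proposition}\label{H2}
The group $T(S)$ acts trivially on $H_2(S)$. Hence $T(S)\subset\Aut_\ZZ(S)$.
\end{proposition}

\begin{proof}
Let $\tau_c\in T(S)$ and $v:=(1-\e)c\in\Lam$. By assumption $v$ maps to zero in $H_1(S)$.

\smallskip
{\bf Step 1: cutting the surface.} Choose a non-separating simple closed curve in $B$, homologous to $\be_1$, and a closed annular neighbourhood $A$ of it containing none of the $p_i$. Let $B'$ be the closure of $B\setminus A$, and put $S':=f^{-1}(B')$.

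By \eqref{normal}, $\rho$ is trivial on the loops in $B'$ and on those in $A$, while it takes the value $\e^{\pm1}$ on a loop crossing $A$ once. So the translations in $z$ define actions of $E$ on $S'$ and on $f^{-1}(A)$, each unique up to composition with an element of $\mu_r$. On both pieces $\tau_c$ is the action of the point $c\in E^\e$.

The principal bundle $f^{-1}(A)\to A$ is smoothly trivial, and we write
\[
f^{-1}(A)=[0,1]\times Y,\qquad Y:=S^1\times E .
\]
Let $j_0,j_1\colon Y\to S'$ be the inclusions of the two boundary components. Exchanging the ends if necessary, we can normalize the actions, both written additively, so that
\begin{equation}\label{glue}
j_0(P+e)=j_0(P)+e,\qquad j_1(P+\e e)=j_1(P)+e\qquad(P\in Y,\ e\in E).
\end{equation}
The maps $j_0,j_1$ are homotopic in $S$, so they induce the same homomorphism $j\colon H_2(Y)\to H_2(S)$.

Let $\iota\colon\Lam\to H_1(S')$ be induced by an orbit map. We claim that $\iota$ is injective. Indeed, $\pi_1(S')$ is a central extension by $\Lam$ of the orbifold fundamental group $\Pi'$ of $B'$. Since $B'$ has nonempty boundary, $\Pi'$ is a free product of cyclic groups, and $H_2(\Pi')=0$. The claim follows from the exact sequence $H_2(\Pi')\to\Lam\to H_1(S')$.

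\smallskip
{\bf Step 2: two relations in $H_1(S')$.} Write $H_1(Y)=\ZZ s\oplus\Lam$, where $s:=[S^1\times\{0\}]$, and put
\[
\eta:=j_{0*}s-j_{1*}s\in H_1(S').
\]
By \eqref{glue} we have, for $d\in\ZZ$ and $y\in\Lam$,
\begin{align}
(j_{0*}-j_{1*})(ds+\e y)&=d\eta-\iota\bigl((1-\e)y\bigr)&&\text{in }H_1(S'),\label{one}\\
j\bigl(s*(1-\e)y\bigr)&=\eta*y&&\text{in }H_2(S).\label{two}
\end{align}
Excision gives $H_2(S,S')\cong H_1(Y)$, and the sequence of the pair becomes
\[
H_2(S)\xrightarrow{\ \partial\ }H_1(Y)\xrightarrow{\ j_{0*}-j_{1*}\ }H_1(S')\longrightarrow H_1(S).
\]
Since $\iota(v)$ dies in $H_1(S)$, \eqref{one} shows that $\iota(v)=n\eta-\iota((1-\e)y_0)$ for some $n\in\ZZ$ and $y_0\in\Lam$. Replacing $c$ by $c+y_0$ does not change $\tau_c$. So we may assume that
\begin{equation}\label{rel1}
\iota(v)=n\eta .
\end{equation}
If $n=0$, then $v=0$ and $\tau_c=\id$. We assume therefore that $n\ne0$.

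Now let $\zeta\in H_2(S)$ be arbitrary, and write $\partial\zeta=ds+\e y$. By exactness and \eqref{one} we have $d\eta=\iota((1-\e)y)$. Comparing with \eqref{rel1}, and using that $\iota$ is injective, we find
\begin{equation}\label{rel2}
dv=n(1-\e)y\quad\text{in }\Lam .
\end{equation}

\smallskip
{\bf Step 3: $\tau_c$ is isotopic to a twist.} For $\nu\in[0,1]$ define a homeomorphism $\Phi_\nu$ of $S$ as follows. On $S'$ it is the action of $\nu c$, and on $[0,1]\times Y$ it is
\[
(a,P)\longmapsto\bigl(a,\ P+\nu((1-a)c+a\e c)\bigr).
\]
The two definitions agree on the boundary by \eqref{glue}, and $\Phi_0=\id$. Hence $\tau_c$ is isotopic to $D:=\Phi_1^{-1}\circ\tau_c$. The map $D$ is the identity on $S'$, and on $[0,1]\times Y$ it is
\[
D(a,P)=(a,P+av).
\]
Represent $\zeta$ by the sum of a chain in $S'$ and of a cylinder $\pm[0,1]\times Z$, where $Z$ is a $1$-cycle in $Y$ with class $\partial\zeta$. Then $D_*\zeta-\zeta$ is represented, up to sign, by the cycle $D([0,1]\times Z)-[0,1]\times Z$ in $[0,1]\times Y$. Under the projection to $Y$, which is a homotopy equivalence, the second cylinder degenerates. The first one becomes the cycle swept out by $Z$ along the loop $a\mapsto av$ of $E$. Therefore
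\begin{equation}\label{variation}
\tau_{c*}\zeta-\zeta=\pm\, j(\partial\zeta*v).
\end{equation}

\smallskip
{\bf Step 4: the variation vanishes.} Let $F$ be the class of a smooth fibre. Using in turn \eqref{rel2}, \eqref{two} and \eqref{rel1}, we get in $H_2(S)$
\[
j(s*dv)=n\,j\bigl(s*(1-\e)y\bigr)=n\eta*y=\iota(v)*y=(v\wedge y)F .
\]
Hence
\[
j(\partial\zeta*v)=j(s*dv)+j(\e y*v)=(v\wedge y+\e y\wedge v)F=\bigl(v\wedge(1-\e)y\bigr)F .
\]
This is zero, because $(1-\e)y$ is a rational multiple of $v$ by \eqref{rel2}.
\end{proof}

\subsection{Automorphisms which are not translations}

\begin{proposition}\label{necessary}
Assume that $\psi\in\sA(S)$ has linear part $\la\ne1$. Then $h=1$, $K(S)=0$, one of {\rm (II-a), (II-b), (II-c)} holds, and $\la$ has order $N$.
\end{proposition}

\begin{proof}
A holomorphic $2$-form on $S$ lifts to $\xi(u)\,du\wedge dz$, so $\psi$ multiplies it by $\la$. As $\psi$ is numerically trivial, $p_g(S)=0$. Since $\chi(S)=0$ and $2q(S)=b_1(S)=2h$, we get $h=1$. Then $k\ge1$ by \eqref{hyp}.

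In the coordinate $z-\phi(u)/(1-\la)$, which we call $z$ again, we have $\tilde\psi(u,z)=(u,\la z)$. Now $\de(g)=(\la-1)\phi_g$, so every $\phi_g$ is a constant in $(\la-1)^{-1}\Lam$. Let $\Lam'$ be the group generated by these constants. It contains $\Lam$ and $x_1\notin\Lam$, so
\[
0\ne\Lam'/\Lam\subset E^\la .
\]
For $\la$ of order $2,3,4,6$ the group $E^\la$ is respectively $(\ZZ/2)^2,\ZZ/3,\ZZ/2,0$. Hence its exponent is a prime. All the $m_i$ are equal to this prime, and so is $N$; in particular $N\Lam'\subset\Lam$. The first relation in \eqref{relations} reads
\begin{equation}\label{sum}
\sum_ix_i-w=(1-\e)\phi_{\tilde\be_1}.
\end{equation}
So $\theta=(1-\e)N\phi_{\tilde\be_1}\in(1-\e)\Lam$, and $K(S)=0$. Lemma \ref{criterion} now gives
\[
(\la-1)\Lam\subsetneq(\la-1)\Lam'\subset(1-\e)\Lam .
\]
Comparing indices in $\Lam$, we see that $|1-\e|^2$ is a proper divisor of $|\la-1|^2\le4$. This excludes $r=2$ and $r=3$.

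If $r=4$, then $|1-\e|^2=2$, so $\la=-1$ and $\Lam'\subset\frac12(1-\e)\Lam=(1-\e)^{-1}\Lam$. Thus every $t_i$ is the nonzero point of $E^\e$. By \eqref{sum} we have $\sum t_i=0$, so $k$ is even. This is (II-a).

If $r=6$, then $\la\in\Aut(E,0)=\mu_6$ has order $2$ or $3$, and all the $t_i$ lie in $E^\la$. These are the cases (II-b) and (II-c).
\end{proof}

For the converse we exhibit two invariant divisors with intersection number $1$, as is done in \cite[Lemma 5.2]{CFGLS}. Here one of them is supplied by Tsen's theorem.

\begin{proposition}\label{sufficient}
Assume that $h=1$ and that one of {\rm (II-a), (II-b), (II-c)} holds, so that $N=2,2,3$ respectively. Then $\Aut_\ZZ(S)$ contains an element whose linear part has order $N$.
\end{proposition}

\begin{proof}
Let $\la\in\mu_r$ have order $N$, take the coordinates of Lemma \ref{linear}, and put $\tilde\psi(u,z):=(u,\la z)$. Consider the $\ZZ[\e]$-module
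\[
M:=(\la-1)^{-1}(1-\e)\Lam .
\]
It equals $(1-\e)^{-1}\Lam$ if $r=4$, and $(\la-1)^{-1}\Lam$ if $r=6$. So it contains $\Lam$ and, by assumption, all the $x_i$. It also contains $\phi_{\tilde\be_1}=(\sum x_i-w)/(1-\e)$. For $r=4$ this holds because $k$ is even, whence $\sum x_i\in\Lam$; for $r=6$ it holds because $1-\e$ is a unit.

Therefore $\de(g)=(\la-1)\phi_g\in(1-\e)\Lam$ for all the generators $g$ of $\Ga$. By Lemma \ref{criterion}, $\tilde\psi$ descends to an automorphism $\psi$ of order $N$ acting trivially on $H_1(S)$, and hence on $\Tors H^2(S)$.

The surface $S$ is algebraic. Let $X$ be the generic fibre of $f$. Since $\la\neq1$, the curve $X/\langle\psi\rangle$ has genus $0$, and by Tsen's theorem it has a rational point over $\CC(B)$. Pull this point back to $X$ as a divisor, and take the closure in $S$. We obtain a $\psi$-invariant divisor $R$ of degree $N$ on the fibres. The curve $F_1$ is invariant too, and since $m_1=N$ we have
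\[
R\cdot F_1=1,\qquad F_1^2=0 .
\]
From $e(S)=0$ and $b_1(S)=2$ we get $b_2(S)=2$. So $R$ and $F_1$, which span a unimodular lattice, give a basis of $H^2(S)/\Tors$. Together with the torsion classes they generate $H^2(S)$, and $\psi$ fixes all these generators.
\end{proof}

\subsection{Proof of Theorem \ref{main} and of its corollaries}

Part (I) is Theorem \ref{caseI}. Let $r>1$. By Lemma \ref{translations} and Proposition \ref{H2}, the kernel of $\la\colon\sA(S)\to\CC^*$ equals $T(S)\cong K(S)$ and lies in $\Aut_\ZZ(S)$. Outside the three exceptional cases this kernel is all of $\sA(S)$, by Proposition \ref{necessary}. In the exceptional cases Propositions \ref{sufficient} and \ref{necessary} show that $K(S)=0$, and that $\la$ maps both $\Aut_\ZZ(S)$ and $\sA(S)$ isomorphically onto $\mu_N$. This proves (II).

In all cases we have found that $\sA(S)=\Aut_\ZZ(S)$, which is Corollary \ref{bound}(3). Assertion (2) follows from (I), as $b_1(S)$ is even and $\Aut^0(S)$ is trivial for $r>1$. The bound in (1) follows from the theorem and Lemma \ref{H1}, and its sharpness from Proposition \ref{existence} below.

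In the situation of Corollary \ref{recipe} the $\phi_g$ are constant, and $\phi_{\tilde\be_1}$ is a lift of $b$. The commutators $[\tilde\al_j,\tilde\be_j]$ with $j\ge2$ act trivially on $\CC$, so \eqref{sum} holds. Hence $\theta=(1-\e)N\phi_{\tilde\be_1}$, and $T(S)$ is generated by $\tau_{Nb}$. \qed

\section{Examples and complements}\label{s:ex}

\subsection{Existence for arbitrary multiplicities}

Once $h\geq 1$, neither the base curve nor the multiplicities obstruct the existence of cohomologically trivial translations.

\begin{proposition}\label{existence}
Let $B$ be a curve of genus $h\ge1$, with points $p_1,\dots,p_k$ and integers $m_i\ge2$ satisfying \eqref{hyp}, and let $r\in\{2,3,4\}$. There is an algebraic surface $S$ with these data, and with $\chi(S)=0$, $p_g(S)=h-1$, such that $\Aut_\ZZ(S)\cong\ZZ/3$ if $r=3$, and $\Aut_\ZZ(S)\cong\ZZ/2$ if $r=2,4$.
\end{proposition}

\begin{proof}
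Take a lattice $\Lam$ with $\e\Lam=\Lam$, and let $\ell\in\{2,3\}$ be the exponent of $\Lam_\rho$. We choose primitive vectors $v_i\in\Lam$ and a vector $w\in\Lam$ such that the element $\theta$ given by \eqref{theta} is nonzero in $\Lam_\rho$. If $\ell\nmid N$, this is achieved by varying $w$. If $\ell\mid N$, some $N/m_i$ is prime to $\ell$, and we vary the corresponding $v_i$; this works because the primitive vectors represent at least two classes of $\Lam_\rho$.

Put $x_i:=v_i/m_i$ and $b:=(\sum x_i-w)/(1-\e)$. Let $\Pi$ act on $E$ by
\[
\al_1\colon z\mapsto\e z,\qquad \be_1\colon z\mapsto z+b,\qquad\ga_i\colon z\mapsto z+x_i,
\]
the other generators acting trivially. The relations of $\Pi$ hold, the image $G$ is finite, and $x_i$ has order $m_i$ in $E$. So $\Pi$ acts freely on $\HH\times E$, with quotient $S=(C\times E)/G$. By construction $K(S)$ is generated by $\theta$ and has order $\ell$. Now apply Theorem \ref{main}.
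\end{proof}

\begin{remark}
Let $r\in\{2,3,4\}$, and let $\ell$ be as above. In two cases the condition $K(S)\ne0$ has a simple meaning.

(i) If $\ell\mid N$, the term $Nw$ in \eqref{theta} vanishes in $\Lam_\rho$, and $K(S)$ depends only on the local monodromies. For instance, if $r=2$ and there is a single multiple fibre, of even multiplicity, then $v_1\notin2\Lam$ and $\Aut_\ZZ(S)\cong\ZZ/2$.

(ii) If $f$ is a fibre bundle, then $\theta=-w$. Changing the lift $\tilde\be_1$ changes $w$ by an arbitrary element of $(1-\e)\Lam$. So $K(S)=0$ if and only if $\Ga\to\pi_1(B)$ splits. Hence $\Aut_\ZZ(S)$ is nontrivial exactly when $f$ has no continuous section.
\end{remark}

\subsection{Two examples with $r=6$}

The simplest members of the families (II-b) and (II-c) can be checked directly. Let $\la\in\mu_6$ have order $\ell\in\{2,3\}$, and let $b\in E^\la$ be nonzero. Take $h=k=1$ and $m_1=\ell$, with monodromy
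\[
\al_1\colon z\mapsto\e z,\qquad\be_1\colon z\mapsto z+b .
\]
The commutator is a translation of order $\ell$, as required. The group $G=E^\la\rtimes\mu_6$ is $\mathfrak A_4\times\ZZ/2$ for $\ell=2$, and $\mathfrak S_3\times\ZZ/3$ for $\ell=3$. In both cases $C$ has genus $7$.

The element $\la$ is central in $G$, so $\id_C\times\la$ induces an automorphism of order $\ell$ of $S=(C\times E)/G$. It is numerically trivial, because $H^1(S,\QQ)=H^1(B,\QQ)$ and $H^2(S,\QQ)$ is spanned by the fibres of the two projections. By \eqref{presentation} we have $H_1(S)\cong\ZZ^2$. So there is no torsion, and the automorphism is cohomologically trivial.

\subsection{Non-minimal surfaces}

Without minimality the order of $\Aut_\ZZ$ is unbounded \cite[Theorem 4.1]{CL21}. Theorem \ref{main} still determines the group.

\begin{corollary}
Let $X$ be a non-minimal compact complex surface with $\kappa(X)=1$ and $\chi(\sO_X)=0$, and let $S$ be its minimal model. Then $\Aut_\ZZ(X)$ is the subgroup of $\Aut_\ZZ(S)$ fixing each of the points, proper or infinitely near, blown up by $X\to S$. It is a finite cyclic group.
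\end{corollary}

\begin{proof}
By the uniqueness of the minimal model, $\Aut(X)\subset\Aut(S)$. The group $H^*(X)$ is the direct sum of $H^*(S)$ and of the lattice spanned by the irreducible exceptional curves. Each of these has negative self-intersection, so it is the only irreducible curve in its class. This proves the first assertion.

The second one is then clear for $r>1$. Let $r=1$, and let $H\subset\Aut_\ZZ(S)$ be the stabilizer of a point. It is finite, since $E$ acts with finite stabilizers. Lift $H$ to a group fixing a point $(u_0,z_0)\in\HH\times\CC$. A lift acting trivially on $\HH$ is a constant translation, by Step 1 in the proof of Theorem \ref{caseI}, and hence is the identity. So $H$ embeds in the group of rotations about $u_0$.
\end{proof}

\appendix

\section{Comparison with the computer lists}\label{app}

The appendix of \cite{CFGLS} examines $31$ monodromies by computer, in its Lists I and II. They all satisfy \eqref{normal}, so Theorem \ref{main} and Corollary \ref{recipe} give $\Aut_\ZZ(S)$ at sight. We keep the labels used there, and we record the images of $(\al_1,\be_1,\al_2,\be_2)$. The results agree in $25$ cases. In the other six we have $h=2$, $N=1$ and $b\ne0$, so that $\Aut_\ZZ(S)\cong\ZZ/2$:
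\[
\begin{array}{l|l|l|l}
G&\text{case}&\text{monodromy}&\text{stated in \cite{CFGLS}}\\ \hline
\ZZ/2\times\mu_2&\text{(I-2)}&(\e,t,0,0)&\text{order at most }2\\
\ZZ/2\times\mu_2&\text{(II-3)}&(\e,t,t,0)&\text{order at most }2\\
(\ZZ/2)^2\times\mu_2&\text{(II)}&(\e,t,s,0)&\text{trivial}\\
(\ZZ/2)^2\times\mu_2&\text{(II)}&(\e,t,s,t)&\text{trivial}\\
(\ZZ/2)^2\rtimes\mu_4&\text{(VI*)}&(\e,t+s,t,0)&\text{trivial}\\
(\ZZ/2)^2\rtimes\mu_4&\text{(VI**)}&(\e,t+s,t,s)&\text{trivial}
\end{array}
\]
The first two rows were left undecided. As for the other four, the script in \cite{CFGLS} asks that certain commutators vanish in $H_1(C)_G$. What is needed is only their vanishing in $H_1(S)$, and the map $H_1(C)_G\to H_1(S)$ can have a kernel.

In the last two rows there is an independent check. The output printed in \cite{CFGLS} shows that $H_1(S)$ is torsion free, in agreement with Lemma \ref{H1}. The translation by $t+s$ is numerically trivial, so it must be cohomologically trivial.

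\end{document}
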